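\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newcommand{\edge}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{On the Girth of Eulerian Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Ma, Shapira, Sudakov and Yuster proved in 2013 that every Eulerian digraph with $n$ vertices and $m>0$ edges has a directed cycle of length at most $6n^2/m$. The Caccetta-H\"aggkvist conjecture suggests that the constant 6 should be replaced by 1.

We determine the asymptotically optimal constant, which turns out to be $5/4$. An Eulerian digraph of girth $g$ has at most $(5/4+o(1))n^2/g$ edges as $g\to\infty$, and for every $g\geq3$ there are arbitrarily large ones with $5n^2/(4g)-n/2$ edges.
\end{abstract}

\section{Introduction}

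Given an extremal statement about the minimum degree, it is natural to ask what remains of it when only the average degree is known. For directed cycles nothing remains in general, as transitive tournaments show. The standard way to make the question meaningful is to consider {\em Eulerian} digraphs, in which every vertex has equal indegree and outdegree. Equivalently, one counts only the edges in a packing of edge-disjoint cycles.

\medskip
Here we study this question for the girth. Behzad, Chartrand and Wall \cite{BCW} conjectured that a $d$-regular digraph on $n$ vertices has girth at most $\lceil n/d\rceil$. Caccetta and H\"aggkvist \cite{CH} conjectured the same bound for minimum outdegree $d$. Chv\'atal and Szemer\'edi \cite{CS} proved it up to an additive constant, which Shen \cite{Shen} later reduced to 73. For triangles in regular digraphs, the conjecture follows from the recent proof of Seymour's second neighborhood conjecture \cite{OAI,BCCT}.

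Much less is known about an Eulerian digraph with $m$ edges, that is, with average outdegree $d=m/n$. Thomass\'e and Kr\'al' conjectured that $m\geq n^2/3$ forces a cycle of length at most three \cite[Conjecture 6.16]{Sul}. For general lengths, Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY} showed that the girth is at most $6n^2/m=6n/d$. This has the right order of magnitude, and as far as we know it is the best published bound. Powers of directed cycles show that the constant cannot be less than 1, the value suggested by all the conjectures above.

\bigskip
We first observe (Section \ref{extremal}) that 1 is the wrong answer. A simple construction gives the constant $5/4$. In particular, the analogue of the Thomass\'e-Kr\'al' conjecture for cycles of length at most $t$ fails for every $t\geq5$. Our main result (Theorem \ref{main}) is that the construction is asymptotically optimal. Thus the girth of an Eulerian digraph is at most $(5/4+o(1))n^2/m$ as $n^2/m\to\infty$, and $5/4$ cannot be improved.

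The proof has two parts. Using random walks, we find a critical vertex whose distance layers are all crossed by many edges. We then give every edge a weight and bound the total weight within two consecutive layers.

Several ingredients are borrowed. We use the feedback arc set theorem of Fox, Keevash and Sudakov \cite{FKS}, and we count edges by their length in a linear ordering as in \cite{HMSSY}. The entropy argument in Claim \ref{entropy} goes back to Kaimanovich and Vershik \cite{KV}; see also \cite{BDKY}. Our weights contain potential differences that cancel along every cycle, a device used for the Caccetta-H\"aggkvist problem by Razborov \cite{Raz}.

\section{Extremal configurations}\label{extremal}

We let $[n]=\{1,\ldots,n\}$ and $x_+=\max(x,0)$. Logarithms are natural.

Digraphs are finite and have no loops or parallel edges. An edge $\edge xy$ has {\em tail} $x$ and {\em head} $y$. Paths and cycles are directed, and $\dist(x,y)$ is the length of a shortest path from $x$ to $y$ ($\infty$ if there is none). The {\em girth} is the length of a shortest cycle.

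We do not require Eulerian digraphs to be connected, and we write $d(v)$ for the common value of the indegree and outdegree of $v$. In an Eulerian digraph $(V,E)$, every function $\theta:V\to\mathbb R$ satisfies
\begin{equation}\label{cancel}
\sum_{\edge xy\in E}\bigl(\theta(y)-\theta(x)\bigr)=0.
\end{equation}
In particular, every set of vertices is entered and left by the same number of edges.

For $g\geq3$ and $r\geq1$, let $\Gamma_{g,r}$ be the digraph on $\mathbb Z_g\times[2r]$ with the edges
\[
\edge{(i,s)}{(i,s')}\quad(0<s'-s\leq r),\qquad
\edge{(i,s)}{(i+1,s')}\quad(s'-s<r).
\]
In other words, we blow up a cycle of length $g$ and put a power of a path inside every block. We then restore the balance by deleting some edges from the beginning of each block to the end of the next one.

\begin{claim}\label{construction}
$\Gamma_{g,r}$ is Eulerian and has girth $g$. It has $n=2rg$ vertices and
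\[
g(5r^2-r)=\frac{5n^2}{4g}-\frac n2
\]
edges.
\end{claim}
\begin{proof}
If $s\leq r$, then $(i,s)$ has outdegree $r+(s+r-1)$ and indegree $(s-1)+2r$. If $s>r$, it has outdegree $(2r-s)+2r$ and indegree $r+(3r-s)$. So the digraph is Eulerian, and the outdegrees in one block sum to $5r^2-r$.

Every block is acyclic, and every other edge goes to the next block. Hence a cycle must visit all $g$ blocks. The vertices $(i,1)$ form a cycle of length $g$.
\end{proof}

The number of edges is at least $n^2/(g-1)$ as soon as $r(g-5)\geq g-1$, and this can be achieved for every $g\geq6$. For example, $\Gamma_{6,5}$ has 60 vertices, $720=60^2/5$ edges and no cycle of length at most 5.

\section{Main results}

Our main theorem matches Claim \ref{construction}.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $g\geq2$, an Eulerian digraph with $n$ vertices and girth at least $g$ has at most
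\[
\left(\frac54+C\Bigl(\frac{\log g}{g}\Bigr)^{1/3}\right)\frac{n^2}{g}
\]
edges.
\end{theorem}

Let us first restate this as a bound on the girth.

\begin{theorem}\label{girth}
Let $\Gamma$ be an Eulerian digraph with $n$ vertices and $m>0$ edges, and suppose that $x=n^2/m\geq3$. Then $\Gamma$ has a cycle of length at most
\[
\frac54x+Cx^{2/3}(\log x)^{1/3}.
\]
This becomes false, for every choice of $C$, if $5/4$ is replaced by a smaller constant.
\end{theorem}
\begin{proof}
Let $g$ be the girth. We may assume that $g\geq x$, so that $(\log g)/g\leq(\log x)/x$, and the bound follows from Theorem \ref{main}. The digraph $\Gamma_{g,r}$ has girth exactly $\bigl(\frac54-\frac1{4r}\bigr)x$. Taking $r$ large and then letting $g\to\infty$ gives the last assertion.
\end{proof}

\bigskip
It remains to prove Theorem \ref{main}. Since $m\leq n^2$, by adjusting $C$ we may assume that $g$ exceeds a sufficiently large absolute constant. Fix an Eulerian digraph $\Gamma=(V,E)$ with $n$ vertices, $m$ edges and girth at least $g$, and put
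\[
\ell=\frac ng,\qquad \eta=\Bigl(\frac{\log g}g\Bigr)^{1/3}.
\]
We have to show that
\[
m\leq\tfrac54n\ell+O(\eta n\ell).
\]
All implicit constants are absolute.

We may assume that $m\geq\frac54n\ell$. Replacing every vertex by the same number of independent copies keeps the digraph Eulerian, creates no shorter cycle and does not change $m/n^2$. So we may also assume that $\ell\geq g^2$. Then both $\ell^2$ and $gn$ are at most $n\ell/g$, and they will be absorbed in the error term.

\section{Orderings and random walks}

We use the following result of Fox, Keevash and Sudakov \cite{FKS}. {\em A digraph of girth at least $g\geq4$ with $\gamma$ non-adjacent pairs of vertices can be made acyclic by deleting $O(\gamma/g^2)$ edges.}

Call an edge $\edge xy$ {\em forward} with respect to a linear order $\prec$ on $V$ if $x\prec y$, and {\em backward} otherwise. By this result we can fix $\prec$ so that the set $B$ of backward edges satisfies
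\[
|B|=O(\ell^2).
\]

\begin{claim}\label{degrees}
We have $m=O(n\ell)$. Moreover, only $O(\eta n\ell)$ edges are incident with a vertex $v$ such that $d(v)>\ell/\eta$.
\end{claim}
\begin{proof}
Let $d'(x)$ be the number of forward edges with tail $x$. For every $z$, at most $|B|$ edges enter the set $\{v: v\prec z\}$, and hence at most $|B|$ edges leave it. Counting the pairs $(\edge xy,z)$ with $x\prec z\preceq y$ gives $\sum_x\binom{d'(x)+1}2\leq n|B|$. Therefore
\[
\sum_xd'(x)^2=O(n\ell^2).
\]
The first assertion follows by the Cauchy-Schwarz inequality.

If $d(x)>\ell/\eta$, then either $d'(x)\geq d(x)/2$, in which case $d(x)\leq 4\eta\, d'(x)^2/\ell$, or at least half of the edges leaving $x$ are backward. Thus the sum of $d(x)$ over all such vertices is $O(\eta n\ell)+2|B|$.
\end{proof}

For a forward edge $e=\edge xy$, let
\[
I(e)=\{z:\ x\prec z\prec y,\ \text{and}\ \edge xz\in E\ \text{or}\ \edge zy\in E\}.
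\]
Define the {\em length} of $e$ by $\lambda(e)=\min(3,|I(e)|/\ell)$. Backward edges have length 0. We put
\[
\Lambda=\sum_{e\in E}\lambda(e)\leq3m=O(n\ell).
\]

\begin{claim}\label{long}
$\Lambda\geq\bigl(\frac{25}{32}-O(1/g)\bigr)n\ell$.
\end{claim}
\begin{proof}
Number the forward edges leaving a vertex by $j=0,1,\ldots$ in the order of their heads. The $j$th edge has length at least
\[
\min(3,j/\ell)\geq\tfrac54-\bigl(\tfrac54-j/\ell\bigr)_+ .
\]
Since $\sum_{j\geq0}(\frac54-j/\ell)_+\leq\frac{25}{32}\ell+\frac54$, we get $\Lambda\geq\frac54(m-|B|)-n(\frac{25}{32}\ell+\frac54)$. It remains to use $m\geq\frac54n\ell$.
\end{proof}

The {\em forward walk} on $\Gamma$ moves at every step to a uniformly random out-neighbor, and the {\em reverse walk} moves to a uniformly random in-neighbor. Both have the stationary distribution $d(v)/m$. Given $k$ and an edge $e=\edge xy$, define two probabilities:
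\begin{itemize}
\item $\varepsilon^+_k(e)$ is the probability that the forward walk started at $x$ is, after $k$ steps, at a vertex $v$ with $\dist(y,v)>k$;
\item $\varepsilon^-_k(e)$ is the probability that the reverse walk started at $y$ is, after $k$ steps, at a vertex $v$ with $\dist(v,x)>k$.
\end{itemize}

\begin{claim}\label{entropy}
There is an integer $k$ with $2\leq k\leq\eta g+2$ such that
\[
\sum_{e\in E}\bigl(\varepsilon_k^+(e)+\varepsilon_k^-(e)\bigr)\leq2\eta^2m.
\]
\end{claim}
\begin{proof}
Let $X_0,X_1,\ldots$ be the stationary forward walk, let $P$ be its transition matrix, and let $H_j$ be the conditional entropy $H(X_j\mid X_0)$. We have $H_j\leq\log n$. By the convexity of $x\log x$,
\[
H_1=\sum_v\frac{d(v)}m\log d(v)\geq\log\frac mn\geq\log\ell.
\]
Thus $H_j-H_1\leq\log g$ for all $j$.

By stationarity and the Markov property, $H_{k-1}=H(X_k\mid X_0,X_1)$. Since $\edge{X_0}{X_1}$ is a uniformly random edge,
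\[
H_k-H_{k-1}=\frac1m\sum_{\edge xy\in E}D\bigl(P^{k-1}(y,\cdot)\,\big\|\,P^k(x,\cdot)\bigr),
\]
where $D$ is the relative entropy. If a distribution $\mu$ is supported on a set $S$, then $D(\mu\|\nu)\geq-\log\nu(S)\geq1-\nu(S)$. Applying this with $S=\{v:\dist(y,v)\leq k\}$, we obtain
\[
H_k-H_{k-1}\geq\frac1m\sum_e\varepsilon_k^+(e).
\]

The same argument applies to the reverse walk. With $N=\lceil\eta g\rceil$ we conclude that
\[
\sum_{k=2}^{N+1}\sum_e\bigl(\varepsilon_k^+(e)+\varepsilon_k^-(e)\bigr)\leq2m\log g=2m\eta^3g\leq2\eta^2mN.
\]
One of these $N$ values of $k$ is as required.
\end{proof}

We fix this $k$. Note that $k=O(\eta g)$; in particular, $4k<g$.

\section{Proof of Theorem \ref{main}}

For a vertex $z$, a {\em $z$-path} is a path with $k$ edges that begins at a vertex $x\neq z$ with $\dist(x,z)\leq k$ and ends at a vertex $y$ with $\dist(z,y)\leq k$. Let $F(z)$ be the maximum number of pairwise edge-disjoint $z$-paths. Call $z$ {\em critical} if it maximizes $F(z)$, and denote this maximum by $F$.

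\begin{claim}\label{critical}
$\Lambda\leq gF+O(\eta n\ell)$. Consequently, $F\geq\frac34\ell^2$.
\end{claim}
\begin{proof}
Choose, independently at every vertex, a uniformly random bijection from its incoming edges to its outgoing edges. Together these bijections form a permutation $\sigma$ of $E$. For an edge $e$, let
\[
W^+(e)=(e,\sigma e,\ldots,\sigma^{k-1}e),\qquad W^-(e)=(\sigma^{1-k}e,\ldots,\sigma^{-1}e,e).
\]
As $k<g$, these walks never revisit a vertex. Hence $W^+(e)$ continues after $e$ with the distribution of the forward walk. Likewise, $W^-(e)$ read from its end continues with the distribution of the reverse walk.

Call $e$ {\em clean} if all edges $\sigma^je$ with $|j|\leq2k$ are forward. At most $(4k+1)|B|=O(\eta n\ell)$ edges are not clean. Say that $e$ is {\em good for $z$} if $e$ is clean, $z\in I(e)$, and at least one of $W^+(e),W^-(e)$ is a $z$-path.

We claim that at most $F$ edges are good for any given $z$. Suppose that $e\neq e'$ are both good for $z$ and that their $z$-paths share an edge. Then $e'=\sigma^je$ for some $j$ with $0<|j|<2k$. Since $e$ is clean, $e$ and $e'$ lie on a common $\prec$-increasing walk. So they cannot both jump over $z$, a contradiction. The $z$-paths of the good edges are therefore pairwise edge-disjoint, as claimed.

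For $e=\edge xy$, let $b^+(e)$ be the number of out-neighbors $z$ of $x$ such that the last vertex $v$ of $W^+(e)$ has $\dist(z,v)>k$. Let $b^-(e)$ be the number of in-neighbors $z$ of $y$ such that the first vertex $v$ of $W^-(e)$ has $\dist(v,z)>k$.

Suppose that $e$ is clean and $z\in I(e)$. Both $W^+(e)$ and $W^-(e)$ begin at a vertex preceding $z$. Hence, if $e$ is not good for $z$, then $z$ is counted by $b^+(e)$ or by $b^-(e)$. It follows that
\begin{equation}\label{goodbad}
\lambda(e)\leq\frac{|\{z: e\text{ is good for }z\}|+b^+(e)+b^-(e)}{\ell}
\end{equation}
for every clean edge $e$.

Averaging over the first step of the walk, we see that for every vertex $x$
\[
\mathbb E\sum_{e\text{ leaves }x}b^+(e)=d(x)\sum_{e\text{ leaves }x}\varepsilon_k^+(e).
\]
The analogous identity holds for $b^-$ and the edges entering a vertex. Let $E_0$ be the set of edges whose ends both have $d(\cdot)\leq\ell/\eta$. By Claims \ref{entropy} and \ref{degrees},
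\[
\mathbb E\sum_{e\in E_0}\frac{b^+(e)+b^-(e)}\ell\leq\frac1\eta\cdot2\eta^2m=O(\eta n\ell).
\]
Fix $\sigma$ for which this sum is at most its expectation. Apply \eqref{goodbad} to the clean edges in $E_0$, and use $\lambda(e)\leq3$ for the $O(\eta n\ell)$ remaining edges. We get
\[
\Lambda\leq\frac{nF}\ell+O(\eta n\ell)=gF+O(\eta n\ell).
\]
Together with Claim \ref{long} and $n\ell=g\ell^2$, this gives $F\geq(\frac{25}{32}-O(\eta))\ell^2\geq\frac34\ell^2$.
\end{proof}

Fix a critical vertex $z^\ast$ and $F$ edge-disjoint $z^\ast$-paths. Let $t=g-2k$, and define
\[
h(v)=\min\bigl(t,\,(\dist(z^\ast,v)-k)_+\bigr).
\]
The {\em layers} are the sets $L_i=h^{-1}(i)$ for $0\leq i\leq t$. We write $|L_i|=a_i\ell$, so that $\sum_ia_i=g$. Every edge $\edge xy$ satisfies $h(y)\leq h(x)+1$. For such an edge put
\[
c(\edge xy)=\bigl(h(x)-h(y)-2\bigr)_+.
\]

\begin{claim}\label{layers}
We have $a_ia_{i+1}\geq3/4$ for all $0\leq i<t$, and
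\[
\sum_{e\in E}c(e)\geq\Lambda-O(\eta n\ell).
\]
\end{claim}
\begin{proof}
The first vertex $x$ of a $z^\ast$-path satisfies $x\neq z^\ast$ and $\dist(x,z^\ast)\leq k$. By the assumption on the girth, $\dist(z^\ast,x)\geq g-k$. So each of our $F$ paths begins in $L_t$, and by definition it ends in $L_0$.

It follows that at least $F$ edges enter $L_0\cup\dots\cup L_i$. The same number of edges leave this set, and they all go from $L_i$ to $L_{i+1}$. Therefore $|L_i||L_{i+1}|\geq F\geq\frac34\ell^2$.

Along each of the paths, $h$ drops by $t$ in $k$ steps, so the sum of $c(e)$ over its edges is at least $t-2k=g-4k$. By Claim \ref{critical} and $\Lambda=O(n\ell)$,
\[
\sum_ec(e)\geq\Bigl(1-\frac{4k}g\Bigr)gF\geq\Lambda-O(\eta n\ell).\qedhere
\]
\end{proof}

Now we introduce the weights. For $v\in L_i$, let
\[
u(v)=\frac{|\{v'\in L_i: v'\prec v\}|}{|L_i|}\in[0,1)
\]
be the relative position of $v$ in its layer. The {\em weight} of an edge $e=\edge xy$ is
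\[
w(e)=1+\max\bigl(h(y)-h(x),-2\bigr)+u(x)-u(y)-\lambda(e).
\]
The maximum here equals $h(y)-h(x)+c(e)$. Applying \eqref{cancel} to $h$ and to $u$, we find that $\sum_ew(e)=m+\sum_ec(e)-\Lambda$. Thus, by Claim \ref{layers},
\begin{equation}\label{reduction}
m\leq\sum_{e\in E}w(e)+O(\eta n\ell).
\end{equation}

Every weight is at most 3, so the backward edges contribute $O(\ell^2)$. Edges with $h(y)\leq h(x)-2$ have negative weight. It remains to estimate the forward edges inside one layer and those between two consecutive layers. We will use the functions
\[
f(a)=\frac{a^2(3a+2)}{6(a+1)^2},\qquad
\psi(a)=\frac{(\frac32-a)_+^3-(\frac12-a)_+^3}6,
\]
\[
\chi(a)=\begin{cases}a/48&\text{if }a>7/4,\\0&\text{otherwise.}\end{cases}
\]
Direct integration gives, for $a>0$,
\begin{align}
a^2\int_0^1(1-s)\bigl(1-(a+1)s\bigr)_+\,ds&=f(a),\label{intf}\\
\int_0^1\!\!\int_0^a\bigl(p+\tfrac12-s\bigr)_+\,ds\,dp&=\frac{13}{24}-\psi(a).\label{intpsi}
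\end{align}
Note that $f(a)\leq a/2$, and that $\psi$ is non-negative and non-increasing.

\begin{claim}\label{inside}
The forward edges inside a layer $L$ with $|L|=a\ell$ have total weight at most $\ell^2f(a)+|L|$.
\end{claim}
\begin{proof}
Let $x\in L$, and let $y_0\prec y_1\prec\cdots$ be its out-neighbors in $L$ that follow it. Then $|I(\edge x{y_j})|\geq j$ and $u(y_j)-u(x)\geq j/|L|$. Hence
\[
w(\edge x{y_j})\leq1-\frac j{|L|}-\min\Bigl(3,\frac j\ell\Bigr)\leq\Bigl(1-(a+1)\frac j{|L|}\Bigr)_+.
\]
For a given $j$, the vertex $y_j$ exists for at most $|L|-j$ choices of $x$. The total weight is therefore at most
\[
\sum_{j=0}^{|L|-1}(|L|-j)\Bigl(1-(a+1)\frac j{|L|}\Bigr)_+ .
\]
The summand is non-increasing in $j$ and equals $|L|$ at $j=0$. Comparing the sum with the integral \eqref{intf} proves the claim.
\end{proof}

\begin{claim}\label{between}
Let $X=L_i$ and $Y=L_{i+1}$, and write $a=a_i$, $b=a_{i+1}$. The forward edges between $X$ and $Y$, in both directions, have total weight at most
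\[
\ell^2\Bigl(\frac{13}{24}(a+b)-a\psi(b)-b\psi(a)+\chi(a)+\chi(b)\Bigr)+O\bigl(g(|X|+|Y|)\bigr).
\]
\end{claim}
\begin{proof}
For $x\in X$ let $p=u(x)$. For $y\in Y$ let $q=1-u(y)-1/|Y|$. Thus $ap\ell$ vertices of $X$ precede $x$, and $bq\ell$ vertices of $Y$ follow $y$. Put
\[
G_1(x,y)=\bigl(p+\tfrac12-bq\bigr)_+,\qquad G_2(x,y)=\bigl(q+\tfrac12-ap\bigr)_+.
\]
We will charge the edges from $X$ to $Y$ to the pairs with $x\prec y$, and the edges from $Y$ to $X$ to the pairs with $y\prec x$.

\smallskip
{\em Edges from $X$ to $Y$.} Let $e=\edge xy$ be forward. Let $\alpha(e)$ be the number of out-neighbors of $x$ in $Y$ that lie strictly between $x$ and $y$. Let $\beta(e)$ be the number of in-neighbors of $y$ in $X$ that lie strictly between $x$ and $y$. Then $|I(e)|\geq\alpha(e)+\beta(e)$ and $w(e)=1+p+q+1/|Y|-\lambda(e)$. Since $w(e)\leq0$ whenever $\lambda(e)=3$, in all cases
\begin{equation}\label{up}
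w(e)\leq\Bigl(p+\frac12-\frac{\alpha(e)}\ell\Bigr)_++\Bigl(q+\frac12-\frac{\beta(e)}\ell\Bigr)_++\frac1{|Y|}.
\end{equation}

Fix $x$, and suppose that $M$ vertices of $Y$ follow it. On the edges with tail $x$, the numbers $\alpha(e)$ are distinct elements of $\{0,\ldots,M-1\}$. As $y$ ranges over these $M$ vertices, $bq\ell$ takes each of these values once. So the first terms in \eqref{up} sum to at most $\sum_{y\succ x}G_1(x,y)$. In the same way, for fixed $y$ the second terms sum to at most $\sum_{x\prec y}G_2(x,y)$. The forward edges from $X$ to $Y$ therefore have total weight at most
\[
\sum_{x\prec y}\bigl(G_1(x,y)+G_2(x,y)\bigr)+|X|.
\]

{\em Edges from $Y$ to $X$.} Let $e=\edge yx$ be forward. Now let $\alpha(e)$ count the out-neighbors of $y$ in $X$, and $\beta(e)$ the in-neighbors of $x$ in $Y$, that lie strictly between $y$ and $x$. We have $w(e)\leq1-p-q-\lambda(e)$, and so
\begin{equation}\label{down}
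w(e)\leq\Bigl(\frac12-q-\frac{\alpha(e)}\ell\Bigr)_++\Bigl(\frac12-p-\frac{\beta(e)}\ell\Bigr)_+.
\end{equation}

Consider the second terms. For fixed $x$, the numbers $\beta(e)$ are distinct and smaller than the number of vertices of $Y$ preceding $x$. Hence these terms sum to at most
\begin{equation}\label{second}
\sum_{y\in Y,\ y\prec x}\bigl(\tfrac12-p-b\,u(y)\bigr)_+.
\end{equation}

If $a>7/4$, we bound \eqref{second} by $\frac\ell2(\frac12-p)_+^2+1$. Summing over $x$ gives $a\ell^2/48+O(|X|)$.

If $a\leq7/4$, then $b\geq3/7$ by Claim \ref{layers}. A non-zero term of \eqref{second} has $p<1/2$, and for such a term
\begin{align*}
\bigl(q+\tfrac12-ap\bigr)-\bigl(\tfrac12-p-b\,u(y)\bigr)
&=1-u(y)+b\,u(y)-(a-1)p-\tfrac1{|Y|}\\
&\geq\min(1,b)-\tfrac38-\tfrac1{|Y|}\ \geq\ -\tfrac1{|Y|}.
\end{align*}
So each term of \eqref{second} is at most $G_2(x,y)+1/|Y|$.

In both cases, the second terms in \eqref{down} sum to at most
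\[
\sum_{y\prec x}G_2(x,y)+\ell^2\chi(a)+O(|X|).
\]
Reversing all edges and the order $\prec$ interchanges $(X,a,p)$ with $(Y,b,q)$. By this symmetry, the first terms in \eqref{down} sum to at most $\sum_{y\prec x}G_1(x,y)+\ell^2\chi(b)+O(|Y|)$.

\smallskip
Altogether, the weight in question is at most
\[
\sum_{x\in X,\,y\in Y}\bigl(G_1(x,y)+G_2(x,y)\bigr)+\ell^2\bigl(\chi(a)+\chi(b)\bigr)+O(|X|+|Y|).
\]
The pairs $(p,q)$ form a uniform $|X|\times|Y|$ grid in the unit square. As $a,b\leq g$, the summand is an $O(g)$-Lipschitz function of $(p,q)$. Replacing the sum by $ab\ell^2$ times the corresponding integral thus costs $O(g(|X|+|Y|))$. By \eqref{intpsi}, the result is
\[
\ell^2\Bigl(a\bigl(\tfrac{13}{24}-\psi(b)\bigr)+b\bigl(\tfrac{13}{24}-\psi(a)\bigr)\Bigr).\qedhere
\]
\end{proof}

The next inequality is where the constant $5/4$ appears. Both of its sides equal $5/4$ at $a=b=1$, which corresponds to the configurations of Section \ref{extremal}.

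\begin{claim}\label{crucial}
If $a,b>0$ and $ab\geq3/4$, then
\[
\frac{f(a)+f(b)}2+\frac{13}{24}(a+b)-a\psi(b)-b\psi(a)+\chi(a)+\chi(b)\leq\frac{13}{16}(a+b)-\frac38.
\]
\end{claim}
\begin{proof}
Let $\rho(a)=\frac{5a+4}{12(a+1)^2}$, a decreasing function on $[0,\infty)$, and put
\begin{align*}
S(a)&=\frac{13a}{48}-\frac3{16}-\frac{f(a)}2+a\psi(a)-\chi(a)\\
&=\frac{a+7}{48}-\rho(a)+a\psi(a)-\chi(a).
\end{align*}
The right-hand side of the claimed inequality minus its left-hand side is
\begin{equation}\label{slack}
S(a)+S(b)+(b-a)\bigl(\psi(a)-\psi(b)\bigr).
\end{equation}
The last product is non-negative because $\psi$ is non-increasing.

We first check that $S(a)\geq0$ for $a\geq3/5$.
\begin{itemize}
\item If $a>7/4$, then $S(a)\geq\frac7{48}-\rho(\frac74)=\frac7{48}-\frac{17}{121}>0$.
\item If $3/2\leq a\leq7/4$, then $S(a)\geq\frac{17}{96}-\rho(\frac32)=\frac{17}{96}-\frac{23}{150}>0$.
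\item If $3/5\leq a\leq3/2$, then expansion gives
\[
48(a+1)^2S(a)=(a-1)^2\bigl(a^2(26+4a-8a^2)+4a-9\bigr).
\]
On $[3/5,1]$ we have $26+4a-8a^2\geq22$, so the last factor is at least $22\cdot\frac9{25}+\frac{12}5-9>0$. On $[1,3/2]$ we have $26+4a-8a^2\geq14$, so it is at least $14+4-9>0$.
\end{itemize}

By symmetry, it remains to treat $a<3/5$. Then $b>5/4$, so $S(b)\geq0$ and $\psi(b)\leq1/384$.

If $a\geq2/5$, then
\[
S(a)\geq\tfrac7{48}-\rho(\tfrac25)+\tfrac25\psi(\tfrac35)>-0.07,
\]
while the product in \eqref{slack} is at least $0.65\,(\psi(\frac35)-\frac1{384})>0.07$.

If $a<2/5$, then $b>15/8$ and $\psi(b)=0$. Now $S(a)\geq\frac7{48}-\rho(0)=-\frac3{16}$, while the product is at least $1.475\,\psi(\frac25)>0.3$.

So \eqref{slack} is non-negative in all cases.
\end{proof}

We finish the proof of Theorem \ref{main} by summing over the layers. Apply Claim \ref{inside} to every layer and Claim \ref{between} to every consecutive pair. Assign half of each term $f(a_i)$ to each pair containing $L_i$, and apply Claim \ref{crucial}, whose hypothesis holds by Claim \ref{layers}. This gives
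\[
\sum_{e\in E}w(e)\leq\ell^2\left(\frac{f(a_0)+f(a_t)}2+\sum_{i=0}^{t-1}\Bigl(\frac{13}{16}(a_i+a_{i+1})-\frac38\Bigr)\right)+O(gn+\ell^2).
\]
Since $f(a)\leq a/2$ and $\sum_ia_i=g$, the coefficient of $\ell^2$ in the main term is at most
\[
\frac{13}8g-\frac38(g-2k)=\frac54g+\frac34k.
\]
Finally, $g\ell^2=n\ell$ and $k=O(\eta g)$, so \eqref{reduction} yields $m\leq\frac54n\ell+O(\eta n\ell)$. This proves Theorem \ref{main}.

\bigskip
Our theorem is asymptotic in the girth. It says nothing about the conjecture of Thomass\'e and Kr\'al' itself, or about its analogue for cycles of length at most four. We also do not know whether the error term is needed: it is possible that every Eulerian digraph of sufficiently large girth $g$ has at most $5n^2/(4g)$ edges.

\begin{thebibliography}{HMSSY13}

\bibitem[BCW70]{BCW}
M.~Behzad, G.~Chartrand and C.~E. Wall.
On minimal regular digraphs with given girth.
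{\em Fundamenta Mathematicae}, 69:227--231, 1970.

\bibitem[BDKY15]{BDKY}
I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin.
Disorder, entropy and harmonic functions.
{\em Annals of Probability}, 43:2332--2373, 2015.

\bibitem[BCCT26]{BCCT}
R.~Bourneuf, P.~Charbit, S.~Coulomb and S.~Thomass\'e.
A short proof of Seymour's second neighborhood conjecture.
arXiv:2611.32872, 2026.

\bibitem[CH78]{CH}
L.~Caccetta and R.~H\"aggkvist.
On minimal digraphs with given girth.
{\em Congressus Numerantium}, 21:181--187, 1978.

\bibitem[CS83]{CS}
V.~Chv\'atal and E.~Szemer\'edi.
Short cycles in directed graphs.
{\em Journal of Combinatorial Theory, Series B}, 35:323--327, 1983.

\bibitem[FKS10]{FKS}
J.~Fox, P.~Keevash and B.~Sudakov.
Directed graphs without short cycles.
{\em Combinatorics, Probability and Computing}, 19:285--301, 2010.

\bibitem[HMSSY13]{HMSSY}
H.~Huang, J.~Ma, A.~Shapira, B.~Sudakov and R.~Yuster.
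Large feedback arc sets, high minimum degree subgraphs, and long cycles in Eulerian digraphs.
{\em Combinatorics, Probability and Computing}, 22:859--873, 2013.

\bibitem[KV83]{KV}
V.~A. Kaimanovich and A.~M. Vershik.
Random walks on discrete groups: boundary and entropy.
{\em Annals of Probability}, 11:457--490, 1983.

\bibitem[Ope26]{OAI}
OpenAI.
A proof of Seymour's second-neighborhood conjecture.
Preprint, github.com/openai/math, 2026.

\bibitem[Raz13]{Raz}
A.~A. Razborov.
On the Caccetta-H\"aggkvist conjecture with forbidden subgraphs.
{\em Journal of Graph Theory}, 74:236--248, 2013.

\bibitem[She02]{Shen}
J.~Shen.
On the Caccetta-H\"aggkvist conjecture.
{\em Graphs and Combinatorics}, 18:645--654, 2002.

\bibitem[Sul06]{Sul}
B.~D. Sullivan.
A summary of results and problems related to the Caccetta-H\"aggkvist conjecture.
arXiv:math/0605646, 2006.

\end{thebibliography}
\end{document}
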